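\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\begin{document}

\centerline{\Large \bf Extensive Number of Opinions in the Deffuant Model}

\medskip
\centerline{\Large \bf on a Barab\'asi-Albert Network}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Abstract: Simulations by Stauffer and Meyer-Ortmanns suggest that the Deffuant model on a scale-free network keeps a number of opinions proportional to the population if the confidence bound $\eps$ is below about 0.4. We treat their directed model, with random sequential updating, rigorously. On the infinite network with $m\ge5$ links per new site, a positive fraction of the people never change their opinion, for every $\eps<1/2$. In this whole range there is no consensus for any $m\ge2$. For small $\eps$ and large fixed $m$ we also prove the proportionality at the exact fixed point of the finite network.

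\medskip

\noindent Keywords: Bounded confidence, preferential attachment, fragmentation, expanders.

\section{Introduction}

In the model of Deffuant et al.\ \cite{Deffuant}, two people who meet make a compromise only if their opinions differ by at most $\eps$. When all pairs can meet, only a bounded number of opinions survives, some of them in small extremist parties \cite{BKR}. On the one-dimensional chain the picture is different: Lanchier \cite{Lanchier} and H\"aggstr\"om \cite{Haggstrom} proved that the chain breaks into finite clusters for $\eps<1/2$ and reaches consensus for $\eps>1/2$.

Stauffer and Meyer-Ortmanns \cite{SMO} simulated the model on Barab\'asi-Albert networks \cite{BA} of $N$ people, mainly with $m=3$ and in tests with $m=2,4,5$. They saw consensus for $\eps$ above about 0.4, and below this value a number $F\propto N$ of final opinions. Fortunato's simulations \cite{Fortunato} moved the threshold for complete consensus to $1/2$. For later numerical and mean-field work on networks see \cite{Weisbuch,Meng,Fennell}. In particular, isolated extremists of low degree were observed in \cite{Fennell}.

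Much less has been proved for sparse graphs other than the chain. H\"aggstr\"om and Hirscher \cite{HH} showed that neighbours on $\mathbb Z^d$ come to agree for $\eps>3/4$. They also excluded convergence to a common opinion on supercritical percolation clusters when $\eps$ is too small. Lanchier and Li \cite{LL} bounded the probability of consensus on finite graphs from below for $\eps>3/4$. We know of no earlier proof that the number of opinions on a Barab\'asi-Albert network with $m\ge2$ is extensive, for any $\eps>0$ and in either order of the limits of large size and long time.

The difficulty is that the friends of an extremist may drift for an unlimited time, and so may eventually come close enough to talk to him. We show that if no extremists survive, then almost everybody must keep travelling towards both ends of the opinion interval. This forces the network to split into two parts which are nearly forests, and for $m\ge5$ it has too many links for that. From \cite{Lanchier,Haggstrom,HH} we take the energy argument by which links settle down, and the idea of planting an extremist by a local modification. Finding expanders by removing sparse cuts is also a known method; see \cite{Krivelevich}.

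Section 2 fixes the model, section 3 states and proves the two theorems, and section 4 lists what remains open.

\section{Models}

Fix $m\ge2$. The network $G_2$ has two sites joined by $m$ links. Site $n\ge3$ selects $m$ advisers among the older sites, independently and with probabilities proportional to their degrees in $G_{n-1}$. It is linked to each of them, with repetitions allowed. This is the ``independent model'' of \cite{BBCS}. The network $G_N$ has $m(N-1)$ links, and all degrees are at least $m$.

Fix $0<\eps<1/2$ and $0<\mu\le1/2$. The initial opinions $S_i(0)$ are independent and uniform in $[0,1]$. Every link carries an independent Poisson clock of rate $1/m$. A link $ij$ is \emph{open} if $|S_i-S_j|\le\eps$ and \emph{blocked} otherwise. When an open link rings, both of its ends move towards each other by $\mu|S_i-S_j|$. Thus every site except the first consults a random adviser at rate one. This is the directed model of \cite{SMO}, with random sequential updates in place of sweeps. Up to the unit of time it is also the standard model of \cite{Lanchier,HH,LL}.

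On $G_N$ the opinions converge almost surely \cite{LL}, and $F$ is the number of different limits. Let $U_N(t)$ count the sites which are \emph{frozen} up to time $t$, meaning that their opinion has never changed. The initial opinions are all different, so $F\ge U_N(\infty)$. We write ``whp'' for ``with probability tending to one as $N\to\infty$'', and always take $N$ large.

We shall use the quantities
$$Q(t)=\sum_i\Big(S_i-\frac12\Big)^2,\quad W(t)=\frac1m\sum_{ij\ \rm open}(S_i-S_j)^2,\quad H_t(z)=\frac1N\sum_i(z-S_i)_+ .$$
A compromise conserves $\sum_iS_i$ and cannot increase $\sum_i\phi(S_i)$ for convex $\phi$. A compromise at distance $d$ lowers $Q$ by $2\mu(1-\mu)d^2\ge\mu d^2$. Hence
\begin{equation}\label{energy}
\mu\,\EE\int_{t_1}^{t_2}W\,dt\le\EE[Q(t_1)-Q(t_2)].
\end{equation}
Also $H_t(z)$ is non-increasing in $t$, and $H_0(z)\to z^2/2$ for $0\le z\le1$. Taking $z=2a$ with fixed $0<a\le1/2$, we see that whp
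\begin{equation}\label{ends}
\text{at all times at most $3aN$ opinions lie in $[0,a]$.}
\end{equation}
The same holds for $[1-a,1]$.

\section{Results}

The first theorem describes the infinite network, where $N\to\infty$ is taken before $t\to\infty$.

\begin{theorem}
Let $m\ge2$, $0<\eps<1/2$ and $0<\mu\le1/2$. For every $t$, the ratios $U_N(t)/N$ and $Q(t)/N$ converge in probability to constants $u(t)$ and $v(t)$. These are non-increasing in $t$, and their limits $u_\infty,v_\infty$ as $t\to\infty$ satisfy:

(a) If $m\ge5$, the density of permanently frozen sites is positive: $u_\infty>0$.

(b) For every $m\ge2$, the variance of the opinions stays positive: $v_\infty>0$.
\end{theorem}

Here $u_\infty$ is the probability that a typical site of the infinite network keeps its initial opinion forever. No two such sites agree, so (a) gives a positive number of final opinions per person. The second theorem takes the limits in the other order.

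\begin{theorem}
For every $0<\mu\le1/2$ there is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and $m\ge m_0(\eps,\mu)$ is fixed, then for some $c>0$ we have $cN\le F\le N$ whp.
\end{theorem}

\paragraph{The infinite network.}
We first show that $u(t)$ and $v(t)$ exist. Seen from a random site, $G_N$ converges locally to a random rooted tree, the P\'olya-point graph \cite{BBCS}. This local convergence holds in probability \cite{GHHR}. Each vertex of the tree has a position $x\in(0,1]$. Given its position and its line of ancestors, its mean number of children with position in $dy$ is at most $(m+1)\,dy/x$. The degree of the root has mean $2m$.

A given path of $k$ links rings in a prescribed order within a time interval of length $1/4$ with probability at most $(4m)^{-k}/k!$. Let the root have position $x_0$, and let $b<\min(x_0,1/e)$. Consider the paths from the root which ring in reverse order, have all interior positions in $[b,1]$, and end in a given set of positions of length $\ell$. Their mean number is at most
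$$\frac{\ell}{x_0}\sum_{k\ge1}\Big(\frac{m+1}{4m}\Big)^k\frac{(\ln(1/b))^{k-1}}{k!}\le\frac{\ell}{x_0\sqrt b}.$$
With $\ell=b$ we see that such a path reaches a position below $b$ with probability at most $\sqrt b/x_0$. With $\ell=1$ we see that only finitely many such paths stay above $b$. Letting $b\to0$ shows that almost surely only finitely many vertices influence the root during this time interval.

A local limit of finite graphs is unimodular, so the same holds at every vertex \cite[Lemma 2.3]{AL}. By iteration it holds for every finite time $t$. The history of the root up to $t$ is therefore determined by the opinions and clocks within distance $r$, except on an event whose probability tends to zero as $r\to\infty$. Local convergence now gives the limits $u(t)$ and $v(t)$, as the corresponding expectations at the root.

\paragraph{Inserting an extremist.}
Fix $s,\eta\in(0,1)$, $L<\infty$ and $T\le\infty$. Call a site \emph{aloof} if its opinion spends a total time of at most $L$ in $[0,\eps+\eta]$ up to time $T$. Let $\mathcal A_N$ be the event that at least $sN$ sites are aloof.

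\begin{lemma}\label{insert}
There is $c=c(s,\eta,L,m)>0$, independent of $T$, such that:

(i) $\EE\,U_{N+1}(T)\ge cN\,\PP(\mathcal A_N)$.

(ii) If $\mathcal A_N$ holds whp, then $U_N(T)\ge cN/3$ whp.
\end{lemma}

\begin{proof}
Take a network $G$ on $N$ sites, recorded by its ordered lists of advisers. Take a label $i$ with $(1-s/2)N<i\le N$, and a list of $m$ sites older than $i$. Form $G'$ by raising all labels $\ge i$ by one and inserting a new site $i$ with this list of advisers. For fixed $i$, the network $G'$ determines $G$ and the list.

The choice made by the new site has probability at least $(2N)^{-m}$. In the choices of a former site $n\ge i$, no numerator decreases, and the denominator changes from $2m(n-2)$ to $2m(n-1)$. Thus
$$\PP(G')\ge(2N)^{-m}\Big(\frac{i-2}{N-1}\Big)^m\PP(G)\ge(6N)^{-m}\PP(G).$$

Run both networks with the same old opinions and clocks, and condition on the process on $G$. Suppose that the $m$ advisers are aloof in it. With probability at least $\eta e^{-L}$, the new opinion is below $\eta$ and, up to time $T$, no new link rings while its adviser is in $[0,\eps+\eta]$. Then the new site stays frozen and the old sites evolve exactly as on $G$.

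On $\mathcal A_N$ there are at least $(sN/3)^m$ lists of aloof advisers. Dropping $T$ from the notation, we get for every $j$
$$\PP(i\text{ is frozen},\ U_{N+1}=j+1)\ge(s/18)^m\eta e^{-L}\,\PP(U_N=j,\ \mathcal A_N).$$
There are at least $sN/3$ admissible labels $i$. Summing over them gives
$$(j+1)\,\PP(U_{N+1}=j+1)\ge cN\,\PP(U_N=j,\ \mathcal A_N).$$
The sum over all $j$ is (i). Under the assumption of (ii), the sum over $j\le J$ gives
$$\PP(U_N\le J)\le\frac{J+1}{cN}\,\PP(U_{N+1}\le J+1)+o(1).$$
Start from $J=\lfloor cN/3\rfloor$ and iterate $k$ times. Then $\PP(U_N\le cN/3)\le2^{-k}+o(1)$ for every fixed $k$.
\end{proof}

\paragraph{Geometry of the network.}
The following properties do not involve the opinions. Part (iii) says that small pieces of the network are nearly forests.

\begin{lemma}\label{net}
Let $m\ge2$ and $\gamma,a,\theta\in(0,1/2)$.

(i) There is $K$ such that whp at most $\gamma N$ links touch a site of degree above $K$.

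(ii) There is $\kappa>0$ such that whp at least $\kappa N$ links leave every set of size between $aN$ and $(1-a)N$.

(iii) There is $\beta>0$ such that whp, for every partition of the sites into parts of size at most $\beta N$ and every $n\le N$, at most $n+\theta N$ links of $G_n$ lie inside parts.

(iv) If $m\ge5$ and $\theta$ is small enough, then whp there is no red/blue colouring of the sites for which every $G_n$, $n\le N$, has at most $n+2\theta N$ monochromatic links.

(v) Whp any two disjoint sets $X,Y$ with $|X||Y|\ge32N^2/m$ are joined by at least $m|X||Y|/(4N)$ links. Consequently, if $|Y|\ge\rho N$, then at most $32N/(\rho m)$ sites outside $Y$ have fewer than $\rho m/4$ links to $Y$.
\end{lemma}

\begin{proof}
(i) The degree distribution converges to a law with mean $2m$, and the sum of all degrees is $2m(N-1)$.

(ii) For a colouring let $q_n$ be the red share of the degree sum of $G_n$. Fix $0<z<1$. Give the colouring a weight which has either one factor $z$ for each bichromatic link, or one factor $z$ for each monochromatic link. In both cases, summing over the colour of site $n+1$ and averaging over its links multiplies the weight by $f(q_n)$, where
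$$f(q)=\big(q+z(1-q)\big)^m+\big(1-q+zq\big)^m .$$
This function is convex, symmetric about $1/2$, and at most $1+z^m$. Hence the colourings with $|q_n-\frac12|\le r$ for all $n_0\le n<N$ have an expected total weight of at most
\begin{equation}\label{weight}
4(1+z^m)^{n_0}f(\tfrac12+r)^{N-n_0}.
\end{equation}

Weight the bichromatic links. If both colours have at least $aN$ sites, we may take $n_0=\lceil(1-a/2)N\rceil$ and $r=\frac12-\frac a4$, since all degrees are at least $m$. As $z\to0$ we have $f(\frac12+r)\to(a/4)^m+(1-a/4)^m<1$. So for a small fixed $z$ the bound (\ref{weight}) is exponentially small in $N$. A cut with fewer than $\kappa N$ links has weight at least $z^{\kappa N}$, and Markov's inequality excludes it when $\kappa$ is small.

(iii) Take $K$ from (i) with $\gamma=\theta/3$. Ignore the links touching sites of degree above $K$, and those created by the first $\theta N/(3m)$ sites. Together these are at most $2\theta N/3$ links. By merging parts we may assume that there are at most $3/\beta$ of them.

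Fix $n$ and one of the at most $(3/\beta)^n$ ways of assigning the first $n$ sites to parts. A link created by a site later than $\theta N/(3m)$ lands in its creator's part, on a site of current degree at most $K$, with conditional probability at most $p=2\beta K/\theta$. The probability that $n+\theta N/3$ links do so is at most $2^{mN}p^{\,n+\theta N/3}$. The sum over assignments and over $n$ is at most
$$N\big[2^m(6K/\theta)\,p^{\theta/3}\big]^N,$$
which tends to zero when $\beta$ is small.

(iv) Let $G_n$ have $e_R$ red-red and $e_B$ blue-blue links. For a colouring as described and $n\ge n_0=\lceil\sqrt\theta N\rceil$,
$$\Big|q_n-\frac12\Big|=\frac{|e_R-e_B|}{2m(n-1)}\le r:=\frac{1+3\sqrt\theta}{10}.$$
Weight the monochromatic links with $z=0.3$. This colouring alone has weight at least $0.3^{(1+2\theta)N}$. On the other hand, for $m\ge5$,
$$f(0.6)\le0.72^5+0.58^5<0.26<0.3 .$$
For small $\theta$, (\ref{weight}) and Markov's inequality therefore exclude such a colouring.

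(v) Whatever the past, a new link goes to a given older site with probability at least $1/(2N)$. So the number of links between $X$ and $Y$ dominates a sum of independent Bernoulli variables with mean $\lambda=m|X||Y|/(2N)\ge16N$. It is below $\lambda/2$ with probability at most $e^{-\lambda/8}\le e^{-2N}$, and there are only $3^N$ pairs $X,Y$. For the consequence, let $X$ be the set of sites outside $Y$ with too few links to $Y$.
\end{proof}

A graph on a set $A$ is an \emph{$h$-expander} if every $X\subset A$ with $|X|\le|A|/2$ has at least $h|X|$ links to $A\setminus X$. Suppose that its degrees are at most $K$, and that $\psi\ge0$ vanishes on at least half of $A$. Then Cheeger's inequality holds:
\begin{equation}\label{cheeger}
\sum_{i\in A}\psi_i^2\le\frac{2K}{h^2}\sum_{\text{links }ij}(\psi_i-\psi_j)^2 .
\end{equation}
Indeed, integrating over the level sets of $\psi^2$ gives $h\sum\psi_i^2\le\sum|\psi_i^2-\psi_j^2|$, and one applies the Cauchy-Schwarz inequality. By splitting into positive and negative parts, (\ref{cheeger}) also holds for every $\psi$ with median zero.

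\paragraph{What happens if nobody stays frozen.}
The next lemma is the main step towards Theorem 1.

\begin{lemma}\label{main}
Let $m\ge2$ and suppose that $u_\infty=0$. For all $\theta,\beta\in(0,1/2)$ there are arbitrarily large times $T_1$ for which the following holds with probability at least $1/2-o(1)$. There are a red/blue colouring and a partition into parts of size at most $\beta N$ such that every link, with at most $\theta N$ exceptions, either lies inside a part or is bichromatic and blocked at time $T_1$.
\end{lemma}

\begin{proof}
\emph{Constants.} Put $a=\min(\beta,(\frac12-\eps)/4)$ and $\eta=\min(\eps,a)/13$. Take $\kappa\le1$ from Lemma \ref{net}(ii), put $\gamma=\min(\theta,\kappa)/10$, and take $K\ge1$ from Lemma \ref{net}(i). Let $h=\gamma/(1+\log_2(1/\beta))$, and choose $\xi>0$ with
\begin{equation}\label{xi}
2Km\xi/h^2<\eta^2\kappa/(2K).
\end{equation}
We shall work in a time window $[T_1,T_2]$.

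\emph{Links settle.} A ring on a link with one end in common with $ij$ changes $S_i-S_j$ by at most $\eps/2$. A ring on $ij$ or on a parallel link does not change whether $ij$ is open. So a link which switches between open and blocked in the window has $\eps/2\le|S_i-S_j|\le\eps$ at some time in the window. Also, on a link which stays blocked, $S_i-S_j$ keeps its sign.

Suppose that both ends have degree at most $K$, and consider the first time in the window at which $\eps/2\le|S_i-S_j|\le\eps$. With probability at least $p=(1-e^{-1/m})e^{-2K/m}$, the link rings in the next unit of time and no other link at its ends does. This lowers $Q$ by at least $\mu\eps^2/4$. The mean number of such links which switch is therefore at most
$$\frac{4\,\EE[Q(T_1)-Q(T_2+1)]}{p\mu\eps^2}\le\frac{4\,(v(T_1)-v_\infty+o(1))}{p\mu\eps^2}\,N .$$
By this bound, (\ref{energy}) and Markov's inequality, every sufficiently large $T_1$ has the following property. For every fixed $T_2>T_1$, with probability at least $3/4$, at most $\gamma N$ of these links switch and
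\begin{equation}\label{quiet}
\int_{T_1}^{T_2}W\,dt\le\xi N .
\end{equation}

\emph{Sites roam.} Apply Lemma \ref{insert}(i) with $s=\gamma/K$ and $L=T_1+1$. Its constant $c$ does not depend on $T$. Since $u_\infty=0$, we can choose $T=T_2>T_1$ with $u(T_2)<c/8$. Then with probability at least $7/8$ fewer than $sN$ sites are aloof. The same holds after the reflection $S\to1-S$.

Say that a site \emph{roams} if, within the window, it spends at least one unit of time in $[0,\eps+\eta]$ and at least one in $[1-\eps-\eta,1]$. With probability at least $3/4$, all but $2sN$ sites roam. From now on we assume this event, the event of the previous step, the statements (i) and (ii) of Lemma \ref{net}, the bound (\ref{ends}) at both ends for the width $2\eta$, and that the mean opinion is at least $\frac12-a$. Together they have probability at least $1/2-o(1)$.

\emph{The partition.} Discard all links which touch a site of degree above $K$, touch a site that does not roam, or switch in the window. These are at most $4\gamma N$ links. Consider the graph formed by the remaining open links, and start with all sites in one part.

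As long as some part of size above $\beta N$ is not an $h$-expander, split off a set $X$ which contains at most half of it and has fewer than $h|X|$ links to the rest of it. Discard those links too. A site belongs to $X$ at most $1+\log_2(1/\beta)$ times, so at most $\gamma N$ further links are discarded. In the end every retained open link lies inside a part, and every part of size above $\beta N$ is an $h$-expander.

\emph{The colouring.} Let $ij$ be a retained blocked link, with $S_i>S_j+\eps$ throughout the window. Both ends roam. Whenever $S_i\le\eps+\eta$ we have $S_j<\eta$, and whenever $S_j\ge1-\eps-\eta$ we have $S_i>1-\eta$. Hence, within the window,
\begin{equation}\label{extreme}
\text{$j$ spends unit time in $[0,\eta]$, and $i$ spends unit time in $[1-\eta,1]$.}
\end{equation}
Moreover $S_i>\eps>\eta$ throughout. Colour a site red if it visits $[0,\eta]$ in the window, and blue otherwise. Then every retained blocked link is bichromatic. Since $5\gamma\le\theta$, it only remains to exclude large parts.

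\emph{No part is large.} Suppose that a part $A$ has more than $\beta N$ sites, and let $M(t)$ be its median opinion. By (\ref{cheeger}), (\ref{quiet}) and (\ref{xi}),
\begin{equation}\label{together}
\int_{T_1}^{T_2}\sum_{i\in A}(S_i-M)^2\,dt<\frac{\eta^2\kappa}{2K}\,N .
\end{equation}

If $|A|\ge(1-a)N$, the mean opinion of $A$ is always at least $\frac12-2a\ge\eps+2\eta$. Replacing $M$ by this mean can only decrease the integral. Every site of $A$ has a retained link and therefore roams. So it contributes at least $\eta^2$, which contradicts (\ref{together}).

Otherwise at least $\kappa N$ links leave $A$. At least $\kappa N/2$ of them are retained, and these are blocked. By (\ref{extreme}), at least $\kappa N/(2K)$ sites of $A$ spend unit time within $\eta$ of 0 or 1. But $6\eta<\beta/2$, so (\ref{ends}) keeps $M(t)$ in $[2\eta,1-2\eta]$. Each of these sites contributes at least $\eta^2$, which again contradicts (\ref{together}).
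\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) Suppose that $u_\infty=0$. Take $\theta$ from Lemma \ref{net}(iv) and then $\beta$ from Lemma \ref{net}(iii). The colouring of Lemma \ref{main} has at most $n+2\theta N$ monochromatic links in every $G_n$. It exists with probability at least $1/2-o(1)$, contrary to Lemma \ref{net}(iv).

(b) Suppose first that $u_\infty>0$. Only a fraction $u_\infty/2+o(1)$ of the initial opinions lies within $u_\infty/4$ of $1/2$. So the frozen sites alone give $v(t)\ge u_\infty^3/32$ for all $t$.

If $u_\infty=0$, use Lemmas \ref{net}(iii) and \ref{main} with $\theta=1/8$. With probability at least $1/2-o(1)$, at least $m(N-1)-5N/4\ge N/2$ links are blocked at time $T_1$. Take $K_0$ from Lemma \ref{net}(i) with $\gamma=1/4$. Then at least $N/4$ of these links have both degrees at most $K_0$, and each has an end further than $\eps/2$ from $1/2$. Hence $v(T_1)\ge\eps^2/(16K_0)$ for arbitrarily large $T_1$.
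\end{proof}

\paragraph{The fixed point of the finite network.}
For Theorem 2 we must also control times which grow with $N$. The idea is that a well populated range of low opinions acts as a barrier, which few sites can pass. From now on we fix a network satisfying Lemma \ref{net}(v).

We need a standard concentration bound. Let $Z$ start at zero and increase only at rings, by at most 2 each time. Let $\Lambda$ be the time integral of its conditional mean rate of increase. Then $e^{Z/2-\Lambda}$ and $e^{\Lambda/4-Z/2}$ are supermartingales, because $e^x-1\le2x$ and $1-e^{-x}\ge x/2$ on $[0,1]$. Thus whp, at all times,
\begin{equation}\label{mart}
Z\le2\Lambda+\sqrt N,\qquad\Lambda\le2Z+\sqrt N .
\end{equation}
We use this only for a number of processes that is bounded in $N$. For $Z=Q(0)-Q(t)\le N/4$ it gives whp
\begin{equation}\label{total}
\int_0^\infty W\,dt\le N/\mu .
\end{equation}

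The next lemma says that almost every site keeps many friends in a barrier, even though the members of the barrier may change.

\begin{lemma}\label{barrier}
Let $0<\delta\le\eps/8$, $0<\rho\le1$ and $y\ge0$. Let $J$ be an interval between two stopping times, at every moment of which at least $\rho N$ opinions lie in $[y-\delta,y+\delta]$. Then whp all but $CN/m$ sites $i$ have the following property. Whenever $t\in J$ and $|S_i(t)-y|>4\delta$, site $i$ has at least $\rho m/16$ links to sites with opinions in $[y-4\delta,y+4\delta]$. The constant $C$ depends only on $\delta,\rho,\mu$.
\end{lemma}

\begin{proof}
All constants $c,C>0$ in this proof depend only on $\delta,\rho,\mu$. By enlarging $C$ we may assume that $m$ is large.

Divide $J$ into rounds. At the start of a round choose a set $A$ of $\lceil\rho N/2\rceil$ sites with opinions in $[y-\delta,y+\delta]$ and degrees at most $5m/\rho$. This is possible since at most $2\rho N/5$ sites have a larger degree. A site of $A$ \emph{escapes} when first $|S_i-y|>4\delta$. The round is completed when more than $|A|/4$ sites have escaped.

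Let $A_0$ consist of the sites of $A$ which do not escape strictly before the round ends. Then $|A_0|\ge\rho N/4$, so all but $CN/m$ sites outside $A_0$ have at least $\rho m/16$ links to $A_0$. It is therefore enough to bound the number of rounds by a constant. By (\ref{total}) and $Q\le N/4$, this follows once we show that whp a given round, if completed, satisfies
\begin{equation}\label{cost}
(\text{decrease of }Q)+\int W\,dt\ge cN .
\end{equation}

We first find an expander in $A_0$. Put $h=\rho m/50$. Let $X\subset A_0$ be a largest set with $|X|\le3|A_0|/5$ and at most $h|X|$ links to $A_1=A_0\setminus X$. Lemma \ref{net}(v) forces $|X|<|A_0|/10$, so $|A_1|\ge\rho N/5$. Moreover $A_1$ is an $h$-expander, since a subset violating this could be added to $X$. Set aside the at most $CN/m$ sites outside $A_1$ with fewer than $\rho m/20$ links to $A_1$.

Say that a site of $A$ is \emph{in the rim} if it has not escaped and $|S_i-y|>3\delta$. We claim that at any time in the round at most $CW(t)$ sites are in the rim, apart from those set aside. Note that all links between sites of $A$ which have not escaped are open. Put $\psi_i=(|S_i-y|-2\delta)_+$.

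If $\psi>0$ on more than half of $A_1$, then at least $\rho N/10$ sites are at distance between $\delta$ and $5\delta$ from all opinions in $[y-\delta,y+\delta]$. Lemma \ref{net}(v) gives $W\ge cN$, and the claim holds. Otherwise (\ref{cheeger}) gives $\sum_{A_1}\psi_j^2\le CW$, which bounds the number of rim sites in $A_1$. For a rim site $i\notin A_1$ linked to $j\in A_1$ we have $\delta^2\le2(S_i-S_j)^2+2\psi_j^2$. Sum this over all such links. Each $i$ not set aside occurs at least $\rho m/20$ times and each $j$ at most $5m/\rho$ times, which proves the claim.

Now put $\tau=\rho/100$. An escaping site does at least one of three things: it has a ring on one of its links during its first $\tau$ units of time in the rim; it spends time at least $\tau$ in the rim; or it jumps over the rim. The number of sites of the first kind has $\Lambda\le|A|(5/\rho)\tau=|A|/20$. By (\ref{mart}) there are at most $|A|/10+\sqrt N$ of them.

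For large $m$, a completed round therefore has at least $|A|/10$ sites which are not set aside and are of the second or third kind. By the claim, at most $C\int W\,dt$ of them are of the second kind. Each one of the third kind accounts for a decrease of $Q$ by at least $\delta^2$. This proves (\ref{cost}).
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemma \ref{insert}(ii) it suffices to find $\eta$ and $L$ such that whp at least $N/2$ sites are aloof for $T=\infty$. Let $\eps$ be small, and put $\delta=\eps/30$ and $g_0=\eps^{14}$. Grid points are non-negative multiples of $\delta$. In this proof $C$ depends only on $\mu$.

\emph{Stages.} Whp $H_0(2\eps)\le3\eps^2$, and the conserved value $H_t(1)$ is at least $1/3$. While $H_t(2\eps)>g_0$, divide time into the stages $g<H_t(2\eps)\le2g$, with $g=g_0,2g_0,4g_0,\dots<3\eps^2$, and put $z=2\eps$. Afterwards divide it into the stages $H_t(z)\le g_0<H_t(z+\delta)$, with grid points $2\eps\le z<1$, and put $g=g_0$. Since $H_t$ is monotone, the stages are time intervals which cover $[0,\infty)$. Throughout each stage,
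$$H_t(z)\le2g,\qquad H_t(z+\delta)\ge g .$$
Write $k=z/\delta+1$ and $\rho=g/(2\delta k^2)$. Let $\rho_*$ be the smallest possible value of $\rho$, and put $\eta=\rho_*/60\le\delta$.

\emph{Epochs.} For a grid point $y$ define the smoothed density
$$n_t(y)=\frac1N\sum_i\Big(1-\frac{|S_i-y|}\delta\Big)_+=\frac{H_t(y-\delta)-2H_t(y)+H_t(y+\delta)}\delta .$$
We divide a stage into epochs, in each of which $n_t(y)\ge\rho$ for one fixed $y\le z$. As long as $H_t(z+\delta)\ge5g$ we may take $y=z$. Afterwards we use
$$g\le H_t(z+\delta)=\sum_{y\le z}(z+\delta-y)\,n_t(y)\le k^2\delta\max_{y\le z}n_t(y).$$
Choose $y$ with $n_t(y)\ge2\rho$, keep it until $n_t(y)<\rho$, and repeat. By the monotonicity of $H_t$, each $n_t(y)$ with $y\le z$ has total variation at most $20g/\delta$ in this period. So a stage has at most $40k^3+2$ epochs.

Call a site \emph{ordinary} if its degree is at most $20m$ and it is not an exception in any of our applications of Lemma \ref{barrier}. We apply that lemma once to each epoch, and to finitely many subintervals below. The number of applications and their constants do not depend on $m$. Hence for $m\ge m_0(\eps,\mu)$ at least $0.8N$ sites are ordinary.

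\emph{Few sites pass the barrier.} In an epoch consider the band $[p,p+\delta]$, where
$$p=y-6\delta\quad\text{if }y\ge37\delta,\qquad p=\min(y+25\delta,41\delta)\quad\text{if }y\le36\delta .$$
The band lies below $z-\delta$, and its points are at distance between $5\delta$ and $26\delta$ from $y$. By Lemma \ref{barrier}, an ordinary site in the band is \emph{exposed}: it has at least $\rho m/16$ links to sites whose opinions differ from its own by between $\delta$ and $\eps$.

The non-increasing quantity $\Phi=\sum_i(z-S_i)_+^2$ is at most $2gzN$ at the start of the epoch. A compromise with step length $\ell$ between opinions $x<x'$ lowers $\Phi$ by
$$2\int_{-\infty}^z\min(w-x,\ \ell,\ x'-w)_+\,dw .$$
If $x\le z-\delta$, this is at least $\min(\ell,\delta)^2\ge(\ell/15)^2$. Put $b=gz/\delta^2$. The steps in the epoch which start or end in $[0,z-\delta]$ therefore satisfy
\begin{equation}\label{steps}
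\sum\ell^2\le Cb\,\delta^2N .
\end{equation}

Let $R$ count the rings at exposed sites of degree at most $20m$ in the band, once for each such end of the ringing link. Such a site has rings at rate at most 20, and makes steps of length at least $\mu\delta$ at rate at least $\rho/16$. By (\ref{steps}) there are at most $CbN$ steps of this kind. Two applications of (\ref{mart}) give $R\le CbN/\rho$.

Suppose that an ordinary site passes from above $p+\delta$ to $[0,p]$, and let $r=\lceil\rho^{-1/2}\rceil$. Either it contributes at least $r$ to $R$, or it crosses the band in at most $r$ steps and contributes at least $\delta^2/r$ to (\ref{steps}). The number of such sites is therefore at most
$$R/r+CrbN\le CbN/\sqrt\rho\le Ck^2\sqrt{g/\delta}\,N .$$
Call these sites \emph{lost}, together with the at most $2gN/\delta$ sites which start the epoch in $[0,z-\delta]$. In a whole stage at most $Ck^5\sqrt{g/\delta}\,N$ sites are lost.

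The stages of the first kind have $k=61$, and their values of $g$ form a geometric sequence below $3\eps^2$. There are at most $30/\eps$ stages of the second kind, each with $k\le31/\eps$. Altogether the number of lost sites is at most
$$C\big(\sqrt\eps+\eps^{-6}\sqrt{\eps^{13}}\,\big)N=2C\sqrt\eps\,N .$$
We choose $\eps_0$ so that this is at most $N/10$.

\emph{Barriers close to zero.} If $y\ge6\delta$, then $p\ge31\delta\ge\eps+\eta$. An ordinary site which is not lost then avoids $[0,\eps+\eta]$ throughout the epoch. If $y\le5\delta$, we only know that it stays above $25\delta$. It remains to bound the time it spends in $(25\delta,\eps+\eta]$ during such epochs.

In such an epoch at least $\rho_*N$ opinions lie in $[0,6\delta]$. By (\ref{ends}), at least $\rho_*N/2$ of them lie in $[10\eta,6\delta]$. Define smoothed densities as before, with mesh $\eta$ in place of $\delta$, and put $\rho'=\rho_*\eta/4$. At every moment some point $y'\in[9\eta,6\delta+\eta]$ of the finer grid has density at least $2\rho'$. Keep it until its density falls below $\rho'$, and repeat. Each of these densities has total variation at most $4/\eta$, so the number of subintervals is bounded in terms of $\eps$.

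Apply Lemma \ref{barrier} to each subinterval, with the parameters $\eta,\rho',y'$. An ordinary site in $(25\delta,\eps+\eta]$ then has at least $\rho'm/16$ links to sites in $[5\eta,11\delta]$. These links are open, so the site contributes at least $\rho'\delta^2/16$ to $W$. By (\ref{total}), at most $N/10$ ordinary sites spend more than $L=160/(\mu\rho'\delta^2)$ units of time in this situation.

Thus whp at least $0.8N-0.1N-0.1N>N/2$ sites are aloof, and Lemma \ref{insert}(ii) gives $F\ge U_N(\infty)\ge cN$ whp.
\end{proof}

\section{Conclusions}

On the infinite Barab\'asi-Albert network with $m\ge5$, the number of surviving opinions is extensive for every $\mu\le1/2$ and every $\eps<1/2$. This includes the range $0.4<\eps<1/2$, in which the simulations of \cite{SMO} showed consensus, and it reaches the threshold found numerically in \cite{Fortunato}. We make no claim for $\eps\ge1/2$, and the proofs give no useful numerical value for the density of opinions.

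Three cases remain open. For $m=2,3,4$ we have excluded consensus but have not proved that frozen sites have positive density; the only step which needs $m\ge5$ is Lemma \ref{net}(iv). At the exact fixed point of the finite network we have proved $F\propto N$, up to constant factors, only for small $\eps$ and large $m$. Finally, the undirected rule of \cite{SMO} is not covered. Under that rule a frozen site changes how often its friends talk to others, so that Lemma \ref{insert} would have to be replaced.

\end{document}
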